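\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\age}{age}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Superadditivity and Ehrhart $\delta$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon attached two polynomials $\bar{\delta}_P(t)$ and $a(t)$ to a lattice polytope $P$ and proved lower bounds for their coefficients. We strengthen these bounds by showing that the partial sums of both coefficient sequences are superadditive. In particular, the Stanley-type inequalities known for spanning polytopes hold for every lattice polytope with an interior lattice point. We also prove a version with an explicit correction term for all lattice polytopes. We show that the resulting list of linear inequalities is complete in low dimensions and incomplete in high dimensions. Finally, we disprove two inequalities conjectured by Stapledon in dimension seven.
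\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a lattice polytope of dimension $d \geq 2$ in a lattice $N$ of rank $d$. Its \emph{$\delta$-polynomial} $\delta_P(t) = \delta_0 + \delta_1 t + \cdots + \delta_d t^d$ is defined by
\[
\sum_{m \geq 0} |mP \cap N|\, t^m = \delta_P(t)/(1-t)^{d+1}.
\]
The $\delta_i$ are non-negative integers, and $\delta_0 = 1$. We write $s$ for the degree of $\delta_P(t)$. The \emph{codegree} $l = d+1-s$ is the first dilation factor for which $lP$ has an interior lattice point. Following Stapledon \cite{StaInequalities}, we put
\[
\bar{\delta}_P(t) = \sum_{i=0}^d \bar{\delta}_i t^i = (1 + t + \cdots + t^{l-1})\delta_P(t), \qquad
a(t) = \sum_{i=0}^d a_i t^i = \frac{\delta_P(t) - t^{d+1}\delta_P(t^{-1})}{1-t}.
\]
Thus $a_i = a_{d-i} = \delta_0 + \cdots + \delta_i - \delta_d - \cdots - \delta_{d-i+1}$. We are interested in the linear inequalities among these numbers, and we begin with those already known.

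The main theorem of \cite{StaInequalities}, which incorporates results of Hibi \cite{HibLower} and Stanley \cite{StaHilbert}, can be written as
\begin{equation}\label{old1}
1 \leq a_1 \leq a_i \quad \textrm{and} \quad \bar{\delta}_1 \leq \bar{\delta}_i \quad \textrm{for } 2 \leq i \leq d-1,
\end{equation}
\begin{equation}\label{old2}
\delta_0 + \cdots + \delta_i \leq \delta_s + \cdots + \delta_{s-i} \quad \textrm{for } 0 \leq i \leq s.
\end{equation}
Stapledon later used the Kemperman--Scherk theorem on sumsets to go further \cite[Theorem 1.5]{StaAdditive}. For $0 \leq r \leq r'$ and $d \geq 2r'+r+7$, he proved that
\begin{equation}\label{old3}
\Big(\sum_{k=0}^{r+r'} \mu_k - r\Big)a_1 + a_2 + \cdots + a_{r+2} \leq a_{r'+3} + \sum_{k=0}^{r+r'} \mu_k a_{r'+4+k}
\end{equation}
for certain weights $\mu_k \geq 0$ with $\mu_0, \ldots, \mu_r \geq 1$. He also found inequalities for polytopes with an interior lattice point. In another direction, Hofscheier, Katth\"an and Nill \cite[Theorem 1.4]{HKN} extended a result of Stanley \cite{StaHilbert} by proving that
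\begin{equation}\label{span}
\delta_1 + \cdots + \delta_i \leq \delta_{j+1} + \cdots + \delta_{j+i} \quad \textrm{for } i+j < s
\end{equation}
if $P$ is \emph{spanning}, that is, if $P \cap N$ generates $N$ affinely. For general $P$ this fails, as the $\delta$-vector $(1,2,1,2,0,0)$ of Henk and Tagami \cite{HTLower} shows.

Our main result (Theorem \ref{main}) makes no assumption on $P$.

\begin{ntheorem}
Let $P$ be a $d$-dimensional lattice polytope. If $i, j \geq 1$ and $i+j \leq d-1$, then
\begin{equation}\label{A}
a_1 + \cdots + a_i \leq a_{j+1} + \cdots + a_{j+i},
\end{equation}
\begin{equation}\label{B}
\bar{\delta}_1 + \cdots + \bar{\delta}_i \leq \bar{\delta}_{j+1} + \cdots + \bar{\delta}_{j+i}.
\end{equation}
If $j \geq 0$ and $1 \leq i \leq m \leq d-j$, then
\begin{equation}\label{C}
\delta_0 + \delta_1 + \cdots + \delta_i \leq \delta_{j+1} + \cdots + \delta_{j+i} + a_m.
\end{equation}
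\end{ntheorem}

\begin{rem}
The case $i = 1$ gives (\ref{old1}). Every inequality (\ref{old3}) is the sum of (\ref{A}) for $(i,j) = (r+2, r'+2)$ and non-negative multiples of the inequalities $a_1 \leq a_k$. These extra terms are therefore unnecessary. For example, when $d = 10$, the bound $2a_1 + a_2 + a_3 \leq a_4 + a_5 + 2a_6$ of \cite{StaAdditive} improves to $a_1 + a_2 + a_3 \leq a_4 + a_5 + a_6$.
\end{rem}

\begin{rem}
If $P$ has an interior lattice point, then $\bar{\delta}_P(t) = \delta_P(t)$ and $s = d$. So (\ref{B}) says that (\ref{span}) holds in its whole range, whether or not $P$ is spanning. In particular, it holds for all reflexive polytopes. The case $i = 1$ is Hibi's theorem \cite{HibLower}, and some further cases, including $i+j = d-1$ and $i = j = 2$, are in \cite{StaAdditive}.
\end{rem}

\begin{rem}
Inequality (\ref{C}) says that, for any $P$, inequality (\ref{span}) fails by at most $a_m - 1$. For $m = i$ it takes the form
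\[
\delta_d + \cdots + \delta_{d-i+1} \leq \delta_{j+1} + \cdots + \delta_{j+i} \quad \textrm{for } i+j \leq d.
\]
For $d = 6$ and $(i,j,m) = (2,2,3)$ it reads $\delta_5 + \delta_6 \leq 2\delta_3$. This excludes the vector $(1,0,5,1,3,3,0)$, which satisfies (\ref{old1}) and (\ref{old2}).
\end{rem}

It is natural to ask whether these are all the linear inequalities. Let $\mathcal{D}_d$ and $\mathcal{A}_d$ be the closed convex cones generated, as $P$ runs over all $d$-dimensional lattice polytopes, by the vectors
\[
(\delta_1, \ldots, \delta_d) \quad \textrm{and} \quad (a_2 - a_1, \ldots, a_{\lfloor d/2 \rfloor} - a_1)
\]
respectively. Inequalities (\ref{A}) and (\ref{C}) are homogeneous linear conditions on the first vector, and (\ref{A}) is such a condition on the second. We prove the following (Theorems \ref{sharp} and \ref{incomplete}).

\begin{ntheorem}
\begin{enumerate}
\item[(i)] For $d \leq 6$, the cone $\mathcal{D}_d$ is defined by (\ref{A}), (\ref{C}) and $\delta_d \geq 0$.
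\item[(ii)] For $d \leq 8$, the cone $\mathcal{A}_d$ is defined by (\ref{A}).
\item[(iii)] If $d-1$ is prime, then each inequality (\ref{A}) with $i+j \leq d-2$ defines a facet of $\mathcal{A}_d$.
\item[(iv)] For all sufficiently large $d$, the cone $\mathcal{A}_d$ is not defined by (\ref{A}).
\end{enumerate}
\end{ntheorem}

The cases $i+j = d-1$ omitted from (iii) are identities, by the symmetry of $a(t)$. We prove (iv) by exhibiting a further inequality, which bounds a second moment. We do not determine either cone in general, and our threshold in (iv) is not explicit.

Part (i) is a counterpart, for arbitrary polytopes, of Stapledon's classification for polytopes of dimension at most $6$ with an interior lattice point \cite[Theorems 1.16 and 1.21]{StaAdditive}. To complete that classification in dimension $7$, he conjectured \cite[Figure 3]{StaAdditive} that such polytopes satisfy
\begin{equation}\label{conj}
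2\delta_1 + 3\delta_2 + 2\delta_3 \leq 2\delta_4 + 4\delta_5 + \delta_6, \qquad
4\delta_1 + 7\delta_2 + 2\delta_3 \leq 4\delta_4 + 6\delta_5 + 3\delta_6.
\end{equation}
Both conjectures are false (Example \ref{counter}).

\begin{ntheorem}
There is a $7$-dimensional lattice polytope with one interior lattice point and $\delta$-vector $(1,2,5,5,4,4,4,1)$. It violates both inequalities in (\ref{conj}).
\end{ntheorem}

The idea of using sumsets in this subject is due to Stapledon \cite{StaAdditive}, who works with one simplex of a triangulation at a time. We treat all simplices together, using products of subspaces in a single algebra. Our tool is the linear form of Dyson's transform, as used by Hou, Leung and Xiang \cite{HLX} and developed in \cite{EL, BL, MZ}. Linear Kneser theorems have been applied to Hilbert functions of points by Dao and Suresh-Babu \cite{DS}, and related arguments were applied to successive minima and scrollar invariants by Vemulapalli \cite{Vem}. Such theorems have an error term given by a subalgebra, and our main task is to control it. We do so using the poles of a localisation formula of the type in \cite{Bri}.

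\section{Superadditivity and Ehrhart $\delta$-Vectors}

We keep the notation of the introduction. For subspaces $A$ and $B$ of an algebra, $AB$ denotes the span of all products. We start with Dyson's transform (cf.\ \cite{HLX, BL}).

\begin{lemma}\label{dyson}
Let $A$ and $B$ be subspaces of a finite-dimensional commutative algebra $L$ over a field. There are subspaces $A'$ and $B'$ such that
\[
A \subseteq A' \subseteq A + AB, \qquad A'B' \subseteq A', \qquad \dim A' + \dim B' = \dim A + \dim B.
\]
\end{lemma}
\begin{proof}
Consider the pairs $(A',B')$ that satisfy $A \subseteq A'$, $A' + A'B' \subseteq A + AB$ and the equation on dimensions. One such pair is $(A,B)$. Choose one with $\dim B'$ minimal. For $y \in A'$, put
\[
A'' = A' + yB', \qquad B'' = \{ b \in B' \mid yb \in A' \}.
\]
The map $B' \to L/A'$, $b \mapsto yb$, has kernel $B''$ and image $A''/A'$, so the sum of the dimensions is unchanged. Also $A''B'' \subseteq A'B' + (yB'')B' \subseteq A'B'$. Hence $(A'',B'')$ is another such pair, and $B'' = B'$ by minimality. That is, $yB' \subseteq A'$.
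\end{proof}

We now construct the algebra to which the lemma will be applied. Let $M$ be a lattice and let $\Sigma$ be a rational simplicial fan in $M_{\R}$, with a non-zero lattice point marked on each ray. The sets of marked points that span cones of $\Sigma$ form a simplicial complex $\T$. We assume that $\T$ is a sphere or a ball of dimension $D-1 \geq 1$. Its faces with $D$ and $D-1$ vertices are called \emph{facets} and \emph{ridges}. Write $\sigma_F$ for the cone spanned by a face $F$, and let $S = |\Sigma| \cap M$. A point of $S$ is \emph{interior} if it lies in no cone $\sigma_F$ with $F \in \partial\T$. If $\T$ is a sphere, all points of $S$ are interior.

A \emph{height function} is a map $\phi \colon S \to \R_{\geq 0}$ with $\phi(0) = 0$ such that
\[
\phi(w+w') \leq \phi(w) + \phi(w'), \qquad \phi(w+v) = \phi(w) + 1
\]
whenever $w$, $w'$ and the marked point $v$ lie in a common cone. Fix such a function.

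Let $R$ be the toric face ring of $\Sigma$ over $\C$. It has basis $\{x^w\}_{w \in S}$, and $x^w x^{w'}$ equals $x^{w+w'}$ if $w$ and $w'$ lie in a common cone and $0$ otherwise. Choose a vector $p_v \in \C^D$ for each marked point $v$, so that any $D$ of these vectors are linearly independent. Define
\[
\theta = (\theta_1, \ldots, \theta_D) = \sum_v p_v x^v.
\]
This is a linear system of parameters for the Stanley--Reisner ring $\C[\T] \subseteq R$. Put
\[
K = \C(\theta_1, \ldots, \theta_D), \qquad L = R \otimes_{\C[\theta]} K.
\]
Let $V_\alpha \subseteq L$ be the $K$-span of the $x^w$ with $\phi(w) \leq \alpha$, and let $W_\alpha$ be the $K$-span of those for which $w$ is also interior. Then
\[
V_\alpha V_\beta \subseteq V_{\alpha+\beta}, \qquad V_\alpha W_\beta \subseteq W_{\alpha+\beta}.
\]

\begin{lemma}\label{dimension}
The dimension of $V_\alpha$ over $K$ is the sum of the coefficients of the terms of degree at most $\alpha$ in $(1-t)^D \sum_{w \in S} t^{\phi(w)}$. The same holds for $W_\alpha$, with the sum restricted to interior points.
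\end{lemma}
\begin{proof}
Giving $x^w$ degree $\phi(w)$ makes $R$ a graded $\C[\T]$-module. Each $w \in S$ is a combination $\sum q_v v$ of the vertices of a face, and we group the monomials according to the fractional part $g = \sum \{q_v\} v$. This writes $R$ as a finite direct sum of submodules. If $\sigma_F$ is the smallest cone containing $g$, then the summand indexed by $g$ is a shifted copy of the Stanley--Reisner ring of the closed star of $F$. By Reisner's theorem \cite[Section 5.3]{BH}, stars in spheres and balls are Cohen--Macaulay. Hence $R$ is a Cohen--Macaulay module of dimension $D$, and so is graded free over $\C[\theta]$.

Let $I$ be the ideal spanned by the interior monomials. If $\T$ is a sphere then $I = R$. If $\T$ is a ball then $R/I$ is the ring attached to the sphere $\partial\T$, and so has depth $D-1$. In both cases $I$ has depth $D$ and is graded free over $\C[\theta]$.

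In a homogeneous $\C[\theta]$-basis of $R$ or $I$, the elements of degree at most $\alpha$ form a $K$-basis of $V_\alpha$ or $W_\alpha$. Their degrees are recorded by $(1-t)^D$ times the Hilbert series.
\end{proof}

For each facet $F$, define linear forms $c_{F,v}$ in $\theta$ by
\[
\theta = \sum_{v \in F} c_{F,v}\, p_v.
\]
The quotient map $R \to \C[\sigma_F \cap M]$ sends $x^v$ to $c_{F,v}$ for $v \in F$. Tensoring its target with $K$ gives a field $L_F$. Let $M_F$ be the group of lattice points in the span of $F$. Then $L_F/K$ is a Galois extension with group dual to $M_F/\Z F$, and the eigenspaces of this group are the lines $Kx^w$ for $w \in M_F/\Z F$. Let $\pi_F \colon L_F \to K$ be the projection onto the trivial eigenspace.

We have $L = \prod_F L_F$. Indeed, $R$ embeds in the product of the rings $\C[\sigma_F \cap M]$, and $\prod_{v \in F} x^v$ is invertible in $L_F$ and zero in the other factors.

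Orient $\T$, and let $[F]$ be the determinant of the vectors $p_v$, $v \in F$, listed in positive order. We define a $K$-linear map $\lambda \colon L \to K$ by
\[
\lambda(y) = \sum_F \frac{\pi_F(y)}{[F] \prod_{v \in F} c_{F,v}}.
\]
For a ridge $G$, let $\Pi_G \subseteq \C^D$ be the hyperplane spanned by the $p_v$ with $v \in G$. If $F = G \cup \{v\}$, then $\Pi_G$ is the zero set of $c_{F,v}$. By our choice of the $p_v$, distinct ridges give distinct hyperplanes.

\begin{lemma}\label{residue}
\begin{enumerate}
\item[(i)] If $\alpha < D$, then $\lambda(W_\alpha) = 0$.
\item[(ii)] If $e \in L$ is a non-zero idempotent and $\lambda(e) = 0$, then $\T$ is a sphere and $e = 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $w = \sum q_v v$ be an interior point with $\phi(w) < D$. If some $q_v$ is not an integer, then every $\pi_F(x^w)$ is zero. Otherwise $\phi(w) = \sum q_v$, and
\[
\lambda(x^w) = \sum_{F \,:\, w \in \sigma_F} [F]^{-1} \prod_{v \in F} c_{F,v}^{\,q_v - 1}.
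\]
This is a homogeneous rational function of negative degree, so it suffices to show that it has no poles. The only possible poles are simple ones along hyperplanes $\Pi_G$ with $w \in \sigma_G$. Since $w$ is interior, such a ridge $G$ lies in exactly two facets, $F = G \cup \{v\}$ and $F' = G \cup \{v'\}$. They induce opposite orientations on $G$, so Cramer's rule gives $[F]c_{F,v} = -[F']c_{F',v'}$. For $u \in G$, the forms $c_{F,u}$ and $c_{F',u}$ agree on $\Pi_G$. Hence the two poles cancel.

(ii) The idempotent $e$ is the indicator of a non-empty set of facets. Unless $\T$ is a sphere and $e = 1$, some ridge $G$ lies in exactly one facet of this set. Then exactly one term of $\lambda(e)$ has a pole along $\Pi_G$, so $\lambda(e) \neq 0$.
\end{proof}

The next lemma takes the place of the spanning hypothesis.

\begin{lemma}\label{subalgebra}
Suppose that $\T$ is a sphere. If $H \subseteq L$ is a $K$-subalgebra containing $1$ and $\lambda(H) = 0$, then $H = K$.
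\end{lemma}
\begin{proof}
The algebra $H$ is reduced and finite-dimensional. By Lemma \ref{residue}, its only idempotents are $0$ and $1$. So $H$ is a field, and it embeds in every $L_F$.

Suppose that $H \neq K$, and fix a facet $F$. Since $L_F/K$ is abelian, the image of $H$ in $L_F$ is stable under the Galois group, and so is a sum of eigenspaces. Hence some $y \in H$ maps to a monomial $x^w$, where $w = \sum_{v \in F} q_v v$ and $q_{v_0} \notin \Z$ for some $v_0 \in F$. Choose $n \geq 1$ such that all $nq_v$ are integers. Then the equation
\[
y^n = \prod_{v \in F} c_{F,v}^{\,nq_v}
\]
holds in $L_F$, hence in $H$, and hence in $L_{F'}$ for every facet $F'$.

Let $G = F \smallsetminus \{v_0\}$, and let $\nu$ be the valuation of $K$ given by the order of vanishing along $\Pi_G$. As $\T$ has at least three facets, we can choose $F'$ not containing $G$. Then $\nu(c_{F',v}) = 0$ for all $v \in F'$. The field $L_{F'}$ lies in an extension of $K$ generated by roots of the $c_{F',v}$, so it is unramified at $\nu$. Thus $\nu$ extends to a $\Z$-valued valuation of $L_{F'}$. The displayed equation now gives $\nu(y) = q_{v_0} \notin \Z$, a contradiction.
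\end{proof}

\begin{theorem}\label{sphere}
Suppose that $\T$ is a sphere. If $\alpha, \beta \geq 0$ and $\alpha + \beta < D$, then
\[
\dim V_\alpha + \dim V_\beta - 1 \leq \dim V_{\alpha+\beta}.
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{dyson} to $A = V_\alpha$ and $B = V_\beta$. Since $1 \in A'$ and $A'B' \subseteq A'$, the algebra $K[B']$ is contained in $A' \subseteq V_{\alpha+\beta} = W_{\alpha+\beta}$. By Lemma \ref{residue}, $\lambda$ vanishes on $K[B']$. Lemma \ref{subalgebra} then gives $\dim B' \leq 1$, so $\dim A' \geq \dim A + \dim B - 1$.
\end{proof}

Our main theorem follows by making three choices of fan.

\begin{theorem}\label{main}
Every $d$-dimensional lattice polytope satisfies (\ref{A}) and (\ref{B}) for $i,j \geq 1$ with $i+j \leq d-1$, and satisfies (\ref{C}) for $j \geq 0$ and $1 \leq i \leq m \leq d-j$.
\end{theorem}
\begin{proof}
Let $N' = N \times \Z$, let $u \colon N' \to \Z$ be the last coordinate, and let $\sigma$ be the cone over $P \times \{1\}$. Fix a lattice triangulation of $P \times \{1\}$, and mark its vertices. The sum of $t^{u(w)}$ over the lattice points of $\sigma$ is $\delta_P(t)/(1-t)^{d+1}$. By Ehrhart reciprocity, the sum over the lattice points in the interior of $\sigma$ is $t^{d+1}\delta_P(t^{-1})/(1-t)^{d+1}$.

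For (\ref{A}), take $\Sigma$ to be the induced triangulation of $\partial\sigma$, with $M = N'$, $D = d$ and $\phi = u$. Subtracting the two series above gives $\sum_{w \in S} t^{\phi(w)} = a(t)/(1-t)^d$. So $\dim V_k = a_0 + \cdots + a_k$ by Lemma \ref{dimension}. Since $a_0 = 1$, Theorem \ref{sphere} with $(\alpha,\beta) = (i,j)$ gives (\ref{A}).

For (\ref{B}), choose a lattice point $\bar{w}$ in the interior of $\sigma$ with $u(\bar{w}) = l$. It is primitive by the minimality of $l$, so $M = N'/\Z\bar{w}$ is a lattice. Every line parallel to $\bar{w}$ meets $\sigma$ in a half-line. Therefore $\partial\sigma$ projects bijectively onto $M_{\R}$, and its triangulation projects to a complete fan $\Sigma$ with $D = d$.

Each $w \in M$ has a unique lift $\tilde{w} = y + \kappa\bar{w} \in N'$ with $y \in \partial\sigma$ and $0 \leq \kappa < 1$. The lifts of $w$ that lie in $\sigma \cap N'$ are the points $\tilde{w} + k\bar{w}$ with $k \in \Z_{\geq 0}$. Put $\phi(w) = u(\tilde{w})$. This function is subadditive because $\sigma$ is closed under addition. If a marked vertex $v$ lies in a common cone with $y$, then $y + v \in \partial\sigma$, so adding the image of $v$ to $w$ increases $\phi$ by exactly $1$. Thus $\phi$ is a height function, and
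\[
\sum_{w \in M} t^{\phi(w)} = (1-t^l)\frac{\delta_P(t)}{(1-t)^{d+1}} = \frac{\bar{\delta}_P(t)}{(1-t)^d}.
\]
Now (\ref{B}) follows from Lemma \ref{dimension} and Theorem \ref{sphere}.

For (\ref{C}), take $\Sigma$ to be the triangulation of $\sigma$, with $M = N'$, $D = d+1$ and $\phi = u$. Here $\T$ is a ball, and Lemma \ref{dimension} gives
\[
\dim V_k = \delta_0 + \cdots + \delta_k, \qquad \dim W_k = \delta_d + \cdots + \delta_{d-k+1}.
\]
Let $A = W_{d-i-j}$ and $B = V_i \cap W_m$. Both $V_i$ and $W_m$ lie in $V_m$, and $W_m$ has codimension $a_m$ there. So $\dim B \geq \dim V_i - a_m$. Also $A + B + AB \subseteq W_{d-j}$.

Apply Lemma \ref{dyson} to $A$ and $B$. We may take $B' \subseteq B$, since its proof only replaces $B$ by subspaces. Then $A' + B' \subseteq W_{d-j}$. We claim that $A' \cap B' = 0$. If $y$ is a non-zero element of this intersection, then $y^n \in A'$ for all $n \geq 1$. As $L$ is a finite product of finite extensions of $K$, the span of these powers contains a non-zero idempotent. But $\lambda(A') = 0$ by Lemma \ref{residue}(i), which contradicts Lemma \ref{residue}(ii). This proves the claim, and so
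\[
\dim W_{d-j} \geq \dim A + \dim B \geq \dim W_{d-i-j} + \dim V_i - a_m.
\]
This is (\ref{C}).
\end{proof}

Theorem \ref{sphere} also applies to fractional heights. Suppose that the origin is an interior point of $P$, let $\psi(w) = \min\{ \alpha \geq 0 \mid w \in \alpha P \}$, and write
\[
(1-t)^d \sum_{w \in N} t^{\psi(w)} = \sum_{k=0}^{n-1} t^{e_k}, \qquad 0 = e_0 \leq e_1 \leq \cdots \leq e_{n-1} = d.
\]
This is the weighted $\delta$-polynomial of \cite{StaWeighted}, also known as the Newton spectrum of $P$ \cite{Dou}. Rounding its exponents up gives $\delta_P(t)$.

\begin{cor}
We have $e_{i+j} \leq e_i + e_j$ whenever $i+j \leq n-1$.
\end{cor}
\begin{proof}
We may assume that $e_i + e_j < d$. Take the fan over a lattice triangulation of $\partial P$, with $\phi = \psi$. Theorem \ref{sphere} gives $\dim V_{e_i+e_j} \geq (i+1) + (j+1) - 1$, which is the assertion.
\end{proof}

We turn to the sharpness of Theorem \ref{main}. For a vector $g$ with coordinates $g_i \in \R/\Z$, put $\age(g) = \sum_i \{g_i\}$, and let $z(g)$ be the number of coordinates equal to zero. We write $\saw{y} = \{y\} - 1/2$ for $y \notin \Z$, and $\saw{y} = 0$ for $y \in \Z$.

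\begin{exa}\label{simplices}
Let $\Gamma \subseteq (\R/\Z)^{d+1}$ be a finite group of vectors with coordinate sum zero. The convex hull of the standard basis of $\R^{d+1}$ is a lattice simplex with respect to the preimage of $\Gamma$. Counting the points of the fundamental parallelepiped gives
\[
\delta_P(t) = \sum_{g \in \Gamma} t^{\age(g)}, \qquad a(t) = \sum_{g \in \Gamma} t^{\age(g)} \frac{1 - t^{z(g)}}{1-t}.
\]
Put $r = d-1$. For $1 \leq m < r$, let $P_m$ be the simplex whose group consists of all vectors $(y, \ldots, y, y', y'')$ with entries in $\frac{1}{m}\Z/\Z$ and $ry + y' + y'' = 0$. Grouping the elements according to $y = k/m$, we find that for $P_m$
\begin{equation}\label{Pm}
a(t) = 1 + m(t + \cdots + t^{d-1}) + t^d + \sum_{k=1}^{m-1} \big( t^{\lceil rk/m \rceil} + t^{\lfloor rk/m \rfloor + 1} \big).
\end{equation}
\end{exa}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For $d \leq 6$, the cone $\mathcal{D}_d$ is defined by (\ref{A}), (\ref{C}) and $\delta_d \geq 0$.
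\item[(ii)] For $d \leq 8$, the cone $\mathcal{A}_d$ is defined by (\ref{A}).
\item[(iii)] If $d-1$ is prime, then each inequality (\ref{A}) with $i+j \leq d-2$ defines a facet of $\mathcal{A}_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We identify a vector with the polynomial $\delta_1 t + \cdots + \delta_d t^d$. The table lists some cyclic groups, and the polynomials that they give by Example \ref{simplices}. Exponents denote repeated entries, and generators are padded with zeros to length $d+1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l||l|l}
\frac{1}{d+1}(1^{d+1}) & t + \cdots + t^d & \frac{1}{3}(1^5,2,2) & t^3 + t^4 \\
\frac{1}{2}(1^{2k}) & t^k & \frac{1}{4}(1^6,2) & f = t^2 + t^3 + t^5 \\
\frac{1}{3}(1^4,2) & t^2 + t^3 & \frac{1}{7}(1^5,4,5) & f' = 2t^2 + t^3 + t^4 + 2t^5 \\
\frac{1}{3}(1^6) & t^2 + t^4 & &
\end{array}
\]
Take a real vector that satisfies the stated inequalities, and put $y_k = \delta_k - \delta_d$. By (\ref{C}) with $i = m = 1$, all $y_k$ are non-negative. After subtracting $\delta_d(t + \cdots + t^d) + y_1 t$, it remains to show that $y = \sum_{k=2}^{d-1} y_k t^k$ lies in $\mathcal{D}_d$.

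For $d \leq 3$ this is immediate. For $d = 4, 5$, inequality (\ref{A}) gives $y_{d-1} \leq y_2$. So $y$ is a non-negative combination of $t^2$, $t^2 + t^{d-1}$ and, if $d = 5$, $t^3$. For $d = 6$, inequalities (\ref{A}) and (\ref{C}) give
\[
y_5 \leq y_2, \qquad y_4 + y_5 \leq y_2 + y_3, \qquad y_5 \leq y_3 + y_4, \qquad y_5 \leq 2y_3.
\]
Let $\mu = \min(y_4, y_5/2)$. Then
\[
y - \mu f' - (y_5 - 2\mu)f = (y_2 - y_5)t^2 + (y_3 - y_5 + \mu)t^3 + (y_4 - \mu)t^4.
\]
The three coefficients on the right are non-negative, and the third is at most the sum of the other two. So the right side is a non-negative combination of $t^2$, $t^3$, $t^2 + t^4$ and $t^3 + t^4$.

(ii) Put $x_k = a_k - a_1$. There is nothing to prove for $d \leq 3$. For $4 \leq d \leq 8$, the second column below lists consequences of (\ref{A}), and the third lists generators of the cone that they define. By (\ref{Pm}), the simplices in the last column realise these generators up to positive scalars.
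\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
d = 4,5 & x_2 \geq 0 & (1) & P_2 \\
d = 6 & x_2, x_3 \geq 0 & (0,1), (1,0) & P_2, P_3 \\
d = 7 & 0 \leq x_2 \leq 2x_3 & (0,1), (2,1) & P_2, P_4 \\
d = 8 & x_k \geq 0,\ x_2 \leq x_3 + x_4 & (0,0,1), (0,1,0), (1,0,1), (1,1,0) & P_2, P_3, P_4, P_5
\end{array}
\]

(iii) Here $r = d-1$ is an odd prime. We record a vector by its partial sums $x_1 + \cdots + x_k$ for $1 \leq k \leq r-1$. By (\ref{Pm}), the vector of $P_m$ is then $2f_m$, where $f_m(k) = \lfloor mk/r \rfloor$. Note that $f_m(k) + f_{r-m}(k) = k-1$ for every $m$.

The span of the $f_m$ and the function $k \mapsto k$ contains the constants, and hence all the functions $k \mapsto \saw{mk/r}$. The latter span the odd functions on $\Z/r\Z$. Indeed, for an odd Dirichlet character $\chi$ modulo $r$,
\[
\sum_m \bar{\chi}(m)\saw{mk/r} = B_{1,\bar{\chi}}\,\chi(k),
\]
and the generalised Bernoulli number $B_{1,\bar{\chi}}$ is non-zero \cite[Chapter 4]{Was}. Therefore the $f_m$ span a space of dimension at least $(r-1)/2 = d/2 - 1$. This is the whole ambient space of $\mathcal{A}_d$.

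The simplex $P_m$ gives equality in (\ref{A}) if and only if $\{mi/r\} + \{mj/r\} < 1$. Since none of $i$, $j$ and $i+j$ is divisible by $r$, this holds for exactly one of $m$ and $r-m$. So the $f_m$ that give equality, together with the single function $k \mapsto k-1$, span the ambient space. Hence those $f_m$ span a hyperplane.
\end{proof}

Our next goal is an inequality that does not follow from (\ref{A}). It rests on an estimate for Dedekind sums. If $\Gamma$ is a finite abelian group and $\chi, \chi' \colon \Gamma \to \R/\Z$ are characters, put
\[
\rho(\chi,\chi') = \frac{1}{|\Gamma|} \sum_{g \in \Gamma} \Big( 12\saw{\chi(g)}\saw{\chi'(g)} + \mathbf{1}_{\chi(g) = \chi'(g) = 0} \Big).
\]
If $\chi$ has order $m$, then $\rho(\chi,\chi) = 1 - 2/m + 2/m^2$. The Cauchy--Schwarz inequality gives $\rho(\chi,\chi')^2 \leq \rho(\chi,\chi)\rho(\chi',\chi') \leq 1$.

\begin{lemma}\label{dedekind}
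Consider a sequence of triples $(\Gamma, \chi, \chi')$ with $\chi \neq \chi'$, in which the order of $\chi$ tends to infinity. Then $\limsup \rho(\chi,\chi') \leq 1/2$. If, in addition, $\chi' \neq 2\chi$ and $\chi \neq 2\chi'$ throughout, then $\limsup \rho(\chi,\chi') \leq 1/3$. Moreover, there is an absolute constant $\eta > 0$ such that $\rho(\chi,\chi') \leq 1 - \eta$ for all pairs of distinct characters.
\end{lemma}
\begin{proof}
After passing to a subsequence, each relation $p\chi = q\chi'$ with $(p,q) \in \Z^2$ either holds eventually or fails eventually. The relations that hold form a subgroup $\Lambda \subseteq \Z^2$ meeting $\Z \times \{0\}$ trivially. So either $\Lambda = 0$, or $\Lambda = \Z(p,q)$ with $q \geq 1$ and $(p,q) \neq (1,1)$.

Let $\Omega \subseteq (\R/\Z)^2$ be the closed subgroup defined by these relations. The image of $(\chi,\chi')$ eventually lies in $\Omega$, and it equidistributes there by Weyl's criterion. The function $12\saw{y}\saw{y'} + \mathbf{1}_{y = y' = 0}$, restricted to $\Omega$, is bounded and almost everywhere continuous. So $\rho(\chi,\chi')$ tends to its integral over $\Omega$. From the expansion $\saw{y} = -\sum_{n \neq 0} e^{2\pi i n y}/(2\pi i n)$, this integral is $0$ if $\Lambda = 0$ or $p = 0$, and is $1/(pq)$ otherwise. The first two assertions follow.

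Finally, suppose that $\rho(\chi,\chi') \to 1$ along a sequence of pairs of distinct characters. By the first assertion, both orders are bounded. Cauchy--Schwarz then forces both characters to be eventually trivial, which is a contradiction.
\end{proof}

For $g \in (\R/\Z)^d$, define
\[
\Phi(g) = 12\Big( \sum_{i=1}^d \saw{g_i} \Big)^2 + z(g)(z(g)+2).
\]

\begin{lemma}\label{moment}
The following holds for all sufficiently large $d$. Let $\Gamma \subseteq (\R/\Z)^d$ be a non-trivial finite group of vectors with coordinate sum zero, having no element of age $1$. Then the mean of $\Phi$ on $\Gamma \smallsetminus \{0\}$ is at most $d^2 - \frac{9}{4}d$.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples with $d \to \infty$. Since $\Phi(0) = d^2 + 2d$, the mean $\bar{\Phi}$ of $\Phi$ on all of $\Gamma$ also exceeds $d^2 - \frac{9}{4}d$. Let $\chi_1, \ldots, \chi_d$ be the coordinate characters, let $m_i$ be the order of $\chi_i$, and put $\rho_{ij} = \rho(\chi_i,\chi_j)$. Then
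\begin{equation}\label{expand}
\bar{\Phi} = \sum_{i,j} \rho_{ij} + \sum_i \frac{2}{m_i}.
\end{equation}
Hence $\sum_{i,j}(1 - \rho_{ij}) \leq \frac{17}{4}d$, and after renumbering we have $\sum_j (1 - \rho_{1j}) \leq \frac{17}{4}$. By Lemma \ref{dedekind}, the size $c$ of the set $J = \{ j \mid \chi_j \neq \chi_1 \}$ is bounded. Passing to a subsequence, we may assume that $c$ is constant.

A non-zero $g \in \Gamma$ has $d - z(g) = \age(g) + \age(-g) \geq 4$. So if $\chi_1$ is trivial, then $\Phi(g) \leq 3c^2 + (d-4)(d-2)$ for all $g \neq 0$, which is impossible for large $d$. Thus $m = m_1 \geq 2$, and $1 - \rho_{11} \geq 1/m$. It follows that $(d-c)/m \leq \frac{17}{4}$, so $d/m$ is bounded and $m \to \infty$. Now (\ref{expand}) gives
\[
\bar{\Phi} = d^2 - 2dE + O(1), \qquad \textrm{where } E = \frac{d}{m} + \sum_{j \in J} (1 - \rho_{1j}).
\]
Therefore $\limsup E \leq 9/8$. We use Lemma \ref{dedekind} to contradict this for each value of $c$.

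If $c \geq 3$, then $\liminf E \geq 3/2$.

If $c = 2$, then, since $1/2 + 2/3 > 9/8$, both $j \in J$ eventually satisfy $\chi_j = 2\chi_1$ or $2\chi_j = \chi_1$. Substituting in $2\sum_i \chi_i = 0$ shows that $m$ divides one of $2d-2$, $2d+1$ and $2d+4$. Hence $\liminf E \geq 1/2 + 1$.

If $c \leq 1$, then $\Gamma$ has an element with $d-1$ coordinates equal to $1/m$. Its age is $\lceil (d-1)/m \rceil \geq 2$, so $m < d$. For $c = 1$ this gives $\liminf E \geq 1 + 1/2$. For $c = 0$, the order $m$ is a proper divisor of $d$, and $E \geq 2$.
\end{proof}

\begin{theorem}\label{incomplete}
For all sufficiently large $d$, every $d$-dimensional lattice polytope satisfies
\begin{equation}\label{variance}
\sum_{k=2}^{d-2} 3(2k-d)^2 (a_k - a_1) \leq \Big(d^2 - \frac{9}{4}d\Big) \sum_{k=2}^{d-2} (a_k - a_1).
\end{equation}
This inequality is not a consequence of (\ref{A}).
\end{theorem}
\begin{proof}
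Take a regular triangulation of $\partial P \times \{1\}$ with every lattice point as a vertex. We use the formula
\[
a(t) = \sum_F \sum_{g \in \mathrm{Box}(F)} t^{\age(g)} h_F(t)
\]
from \cite[Lemma 2.9 and the proof of Theorem 2.14]{StaInequalities}. Here $\mathrm{Box}(F)$ is the set of lattice points $\sum_{v \in F} g_v v$ with $0 < g_v < 1$, and $\mathrm{Box}(\emptyset) = \{0\}$. The polynomial $h_F(t)$ is the $h$-polynomial of the link of $F$. It has degree $d - |F|$, its coefficients are positive, symmetric and unimodal, and $h_F(1)$ is the number of facets containing $F$.

Put $Q(k) = 3(2k-d)^2 = 12(k - d/2)^2$. A symmetric unimodal distribution on $z+1$ consecutive integers has variance at most that of the uniform one, namely $z(z+2)/12$.

If $F \neq \emptyset$ and $g \in \mathrm{Box}(F)$, then $g$ and its opposite $\sum (1-g_v)v$ have age at least $2$. So $t^{\age(g)}h_F(t)$ involves only the exponents $2, \ldots, d-2$. In particular, $a_1$ is the linear coefficient of $h_\emptyset(t)$. The empty face therefore contributes a non-negative, symmetric, unimodal sequence to $(a_k - a_1)_{2 \leq k \leq d-2}$. The mean of $Q$ with respect to this sequence, if it is non-zero, is at most $(d-4)(d-2) \leq d^2 - \frac{9}{4}d$.

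For each facet, the box points of its faces form a subgroup $\Gamma \subseteq (\R/\Z)^d$, which is either trivial or as in Lemma \ref{moment}. A non-zero $g \in \mathrm{Box}(F)$ occurs in $h_F(1)$ of these groups, and in each of them $z(g) = d - |F|$. The coefficients of $t^{\age(g)}h_F(t)$ have total mass $h_F(1)$, and they are centred at
\[
\age(g) + z(g)/2 = d/2 + \sum_i \saw{g_i}.
\]
So $g$ contributes at most $h_F(1)\Phi(g)$ to the left side of (\ref{variance}), and contributes $h_F(1)$ to the sum on the right. Summing Lemma \ref{moment} over the facets proves (\ref{variance}).

Now consider $(a_0, \ldots, a_d) = (1,1,3,2,\ldots,2,3,1,1)$. The sum $\sum_{k=1}^{i}(a_k - a_1)$ equals $0$ for $i = 1$, equals $i$ for $2 \leq i \leq d-3$, and equals $d-1$ for $i = d-2, d-1$. Hence (\ref{A}) holds. The ratio of the two sums in (\ref{variance}) is $d^2 - 2d - 24(d-3)/(d-1)$, which exceeds $d^2 - \frac{9}{4}d$ for $d \geq 96$.
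\end{proof}

We finish with the counterexample to (\ref{conj}).

\begin{exa}\label{counter}
Let $N$ have basis $u_1, u_2, u_3, u_4, v_1, w_1, w_2$. Define $u_5$ and $v_2$ by
\[
u_1 + \cdots + u_5 + 4w_1 + w_2 = 0, \qquad v_1 + v_2 + w_1 - 2w_2 = 0,
\]
and let $P$ be the convex hull of these nine points. To each point $p$ we attach the pair $\gamma_p$ of its coefficients in the two relations:
\[
\gamma_{u_i} = (1,0), \qquad \gamma_{v_i} = (0,1), \qquad \gamma_{w_1} = (4,1), \qquad \gamma_{w_2} = (1,-2).
\]
These nine pairs sum to $(10,1)$. The map $\ell \mapsto (1 - \ell(p))_p$ identifies the polar of $P$ with
\[
\Big\{ y \in \R_{\geq 0}^9 \;\Big|\; \sum_p y_p \gamma_p = (10,1) \Big\}.
\]
This set is bounded, because the $\gamma_p$ lie in an open half-plane. So the origin is an interior point of $P$.

The vertices of the polar correspond to the pairs $\gamma_p, \gamma_{p'}$ lying on opposite sides of the ray through $(10,1)$. Hence the facets of $P$ are obtained by omitting one point $p \in \{u_1, \ldots, u_5, w_2\}$ and one point $p' \in \{v_1, v_2, w_1\}$. Thus $\partial P$ is the join of the boundaries of a $5$-simplex and a triangle, and its $h$-polynomial is $(1 + t + \cdots + t^5)(1 + t + t^2)$.

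The vertices of a facet generate a sublattice of index $|\det(\gamma_p,\gamma_{p'})|$. This index is $1$, except for the facet omitting $w_1$ and $w_2$, where it is $9$. Since
\[
-w_1 = \tfrac{2}{9}(u_1 + \cdots + u_5) + \tfrac{1}{9}(v_1 + v_2),
\]
the eight non-zero box points all lie in the interior of the cone over that facet. At these points $\psi$ takes the values $5\{2k/9\} + 2\{k/9\}$ for $k = 1, \ldots, 8$, namely
\[
\tfrac{4}{3},\ \tfrac{8}{3},\ 4,\ \tfrac{16}{3},\ \tfrac{5}{3},\ 3,\ \tfrac{13}{3},\ \tfrac{17}{3}.
\]
We have $\delta_P(t) = (1-t)^7 \sum_{w \in N} t^{\lceil \psi(w) \rceil}$. Grouping the lattice points by their fractional parts gives
\begin{align*}
\delta_P(t) &= (1 + t + \cdots + t^5)(1 + t + t^2) + 2t^2 + 2t^3 + t^4 + t^5 + 2t^6 \\
&= 1 + 2t + 5t^2 + 5t^3 + 4t^4 + 4t^5 + 4t^6 + t^7.
\end{align*}
For this polytope, the two inequalities in (\ref{conj}) would read $29 \leq 28$ and $53 \leq 52$.
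\end{exa}

\end{document}
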